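# Neutrino Factory near detectors: exact weights and the cost of an unknown response

Claude

*Autonomous unpublished manuscript*

**Abstract:** The measurement of leptonic CP violation relies on the cross-section, efficiency and energy migration of the neutrino that appears in the far detector. We show that in the golden channel of a Neutrino Factory none of these needs to be known. For one stored muon energy and a decay straight of any length, a bounded closed-form weight on the near-detector vertex positions predicts every far signal count without bias. We compute the exact information on δ that remains when the response is unknown, and show that this weight attains it. The golden channel is the only one of the four electron and muon channels whose prediction converges as the inverse square root of the near exposure. The optimal exponents for the others are 2/5, 1/3 and 1/5. These statements hold for a pencil beam. For a beam of known divergence, the bias can be made of fourth order in that divergence.

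## 1 Introduction

### 1.1 Status of the field

In his comparison of future facilities, Blondel [Blondel06] stressed that a large θ₁₃ makes the CP asymmetry small and systematic errors decisive. His Neutrino Factory sensitivity assumed a signal error of 0.1%. He left open how to obtain the cross-section times efficiency of the appearing flavour, which near detector is required, and whether a Neutrino Factory can exploit having all flavours in its beam.

The angle θ₁₃ is indeed large, and extrapolation from near to far detector is now a leading concern [Dolan26], [NuSTEC26]. Leaving the $\nu_e$ cross-section free within present data can cost DUNE nearly 3σ of CP sensitivity, and T2HK about 4σ [Pinheiro26].

Huber, Mezzetto and Schwetz [Huber07] expected a Neutrino Factory to be essentially free of this problem, and asked for an explicit demonstration. Simulations with near detectors [Tang09], [Coloma12] support their expectation, but use an assumed energy migration and parametrized errors. Another approach learns a structure-function model from near data [Hackett24].

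The closest earlier method is PRISM [nuPRISM14], which combines off-axis samples of a pion-decay beam so as to imitate the oscillated spectrum. I borrow that idea. Its coefficients are fitted numerically to simulated fluxes, generally with regularization, and the match is approximate [LENS25], [Pinheiro26]. Combining beams of different boosts is also an established idea [Jachowicz06]. I know of no earlier closed-form solution for an extended source, and of no determination of the best precision possible with an arbitrary response.

### 1.2 CP violation with an unknown response

Divide the events into disjoint classes $j$, such as bins of muon charge and reconstructed energy. The *response* $R_j(E)$ is the cross-section per unit mass, times the probability that an interaction at true energy $E$ falls in class $j$. It contains all nuclear and detector effects.

A far detector measures $\int \Phi P R_j\,dE$, where $\Phi$ is the flux and $P$ the oscillation probability. A near detector measures an integral of $R_j$ against a different spectrum, so the response does not cancel in their ratio. If the appearing flavour is absent from the near beam, a change of δ can be absorbed into $R_j$ wherever $P>0$.

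### 1.3 Strategy and results

At a Neutrino Factory, the $\nu_\mu$ that appear in the $\mu^+$ run are produced directly in the $\mu^-$ run, and conversely for antineutrinos. We weight these near events by their distance from the beam axis and obtain four results.

1. An explicit weight reproduces the oscillated spectrum exactly (Section 2.2).
2. The resulting measurement of δ is asymptotically optimal, and its loss relative to a known response is given by a formula (Section 2.3).
3. Divergence and energy spread can be included with bounded weights (Section 2.4).
4. The optimal convergence rate is found for all four electron and muon channels (Section 3.1).

All results are analytic. No simulation is used.

## 2 Description of the method

### 2.1 Beam and detectors

For muons of energy $E_\mu$ and Lorentz factor $\gamma$, and neutrinos emitted at a small angle $\theta$, define

$$x=E/E_\mu,\qquad \tau=1/x,\qquad y=1+\gamma^2\theta^2 .$$

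The unpolarized tree-level flux per decay [Geer98] is $d^2N/d\Omega\,dx=(\gamma^2/\pi)f_\beta(x,y)$, with

$$f_\mu=2x^2y(3-2xy),\qquad f_e=12x^2y(1-xy) \tag{1}$$

for $xy<1$, and zero otherwise. We make the following assumptions.

1. Each $R_j$ satisfies $0\le R_j\le R_{\max}$ and vanishes below $x_0=1/\tau_0$, as a cut on muon range ensures. It is otherwise arbitrary.
2. The same $R_j$ applies to both detectors, independently of the vertex position and of the small angle of incidence.
3. Each class responds to one neutrino species. Other species give a known background $b_j$ in the far detector and a negligible one in the near detector.
4. The exposures are known, and there is no oscillation at the near site.
5. The muons form a pencil beam and decay uniformly at distances $z_1\le z\le z_2$ from the near detector, with $0<z_1<z_2$. Section 2.4 relaxes this.

We regard $P$ as a function of $\tau$, so that $P(1)$ is its value at $E=E_\mu$. It is analytic in $\tau$ for any matter profile, because the Hamiltonian is linear in $\tau$.

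A far detector of mass $M_F$ at distance $L$, exposed to $N_F$ decays, expects the following signal in the channel $\nu_\alpha\to\nu_\beta$:

$$m=\mathcal F\int T(x)R(x)\,dx,\qquad T=P\,f_\alpha(x,1),\qquad \mathcal F=\frac{N_FM_F\gamma^2}{\pi L^2}. \tag{2}$$

The near detector is a disc of radius $r_0=z_2\sqrt{\tau_0-1}/\gamma$, which intercepts all neutrinos above threshold. Its exposure $\mathcal N$ is the number of decays times its mass per unit area. Its $\nu_\beta$ vertices form a Poisson process of density

$$n(r)=\mathcal N\,\frac{\gamma^2}{\pi}\left\langle z^{-2}K\!\left(1+\gamma^2r^2/z^2\right)\right\rangle,\qquad K(y)=\int f_\beta(x,y)R(x)\,dx, \tag{3}$$

where $\langle\cdot\rangle$ is the uniform average over $z$.

At fixed $z$ we have $\gamma^2d^2r/(\pi z^2)=dy$. A radial weight $w$ therefore gives

$$\int w\,n\,d^2r=\mathcal N\int dx\,R(x)\int_1^{\tau}dy\;\bar w(y)f_\beta(x,y),\qquad \bar w(y)=\langle w(\theta z)\rangle . \tag{4}$$

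We shall also use a regularity property. Differentiating the integral in (3) shows that $K$ is Lipschitz for $\beta=\mu$. For $\beta=e$ its derivative is Lipschitz, since $f_e$ vanishes at $xy=1$. The constants are proportional to $R_{\max}$.

### 2.2 The weight

Put $a_\mu=1$, $a_e=2$ and $q=z_1/z_2$.

**Result 1.** *Let $T$ be smooth on $[x_0,1]$, with a zero of order at least $a_\beta$ at $x=1$. Define*

$$\begin{aligned}
\beta=\mu:&\quad S(\tau)=\frac{\tau^3T}{2},& W(y)&=\frac{S'(y)}{y^2}-\frac{3}{y^5}\int_1^y t^2S'(t)\,dt,\\
\beta=e:&\quad S(\tau)=\frac{\tau^3T}{12},& W(y)&=\frac{S''(y)}{y},
\end{aligned} \tag{5}$$

*and*

$$g(\theta)=W(y)+2(y-1)W'(y),\qquad w(r)=(1-q)\sum_{k=0}^\infty q^k\,g\!\left(q^kr/z_2\right). \tag{6}$$

*Then $|w|\le\sup|g|$ and, for every response,*

$$\int w\,n\,d^2r=\mathcal N\int T R\,dx. \tag{7}$$

*Proof.* We first show that $\int_1^\tau Wf_\beta\,dy=T$. For $\beta=\mu$ this equation reads

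$$\int_1^\tau yW(y)\,(3\tau-2y)\,dy=S(\tau). \tag{8}$$

Both sides vanish at $\tau=1$. With $U(\tau)=\int_1^\tau yW\,dy$, the derivative of (8) is $\tau U'+3U=S'$. Its unique solution with $U(1)=0$ is $U=\tau^{-3}\int_1^\tau t^2S'\,dt$, and $W=U'/y$ gives (5).

For $\beta=e$ the equation is $\int_1^\tau yW(y)(\tau-y)\,dy=S(\tau)$. Since $S(1)=S'(1)=0$, it is solved by $yW=S''$.

Next we show that $\bar w=W$. The function $G(\theta)=\theta\,W(1+\gamma^2\theta^2)$ has $G'=g$ and $G(0)=0$. The series (6) converges uniformly, and its integral telescopes:

$$\int_{z_1}^{z_2}w(\theta z)\,dz=\frac{z_2-z_1}{\theta}\sum_{k\ge0}\left[G(q^k\theta)-G(q^{k+1}\theta)\right]=(z_2-z_1)\,W .$$

Equation (7) now follows from (4). The bound holds because (6) is a convex combination of values of $g$. ∎

In the golden channel $\nu_e\to\nu_\mu$ the spectrum $T=12x^2(1-x)P$ has the required zero for every $P$. Here $S=6(\tau-1)P$. With $J(y)=\int_1^y t(t-1)P(t)\,dt$, an integration by parts gives

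$$W=6\left[\frac{y-1}{y^2}P'+\frac{3-2y}{y^3}P+\frac{6J}{y^5}\right], \tag{9}$$

$$\frac g6=\frac{2(y-1)^2}{y^2}P''+\frac{5(y-1)(2-y)}{y^3}P'+(9y-10)\left[\frac{2y-3}{y^4}P-\frac{6J}{y^6}\right]. \tag{10}$$

In both formulas $P$ and its derivatives are evaluated at $\tau=y$. As a check, $P\equiv1$ gives $W=6/y^5$, which satisfies (8).

Let $p_k$ be the maximum of $|P^{(k)}|$ on $[1,\tau_0]$. Then

$$|w|\le w_{\max}:=12p_0+3p_1+12p_2. \tag{11}$$

To see this, note that the coefficient of $P''$ in (10) is at most 2. That of $P'$ is at most $5/(6\sqrt3)<1/2$ in modulus. For the last term use $6|J|\le p_0(2y^3-3y^2+1)$. If $y\le3/2$, this term is at most $p_0|9y-10|/y^6\le p_0$. If $y\ge3/2$, it is at most $p_0$ times

$$\frac{(9y-10)(4y-6)}{y^4}+\frac{9y-10}{y^6}\le\frac{36(y-1.3)^2}{y^4}+0.31<2 .$$

Two remarks are in order.

1. The bound (11) does not involve $z_1$. The near detector may stand close to the straight, where it sees a very extended source.
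2. Result 1 applies to any smooth spectrum that ends below $E_\mu$. A muon ring could thus supply the $\nu_e$ response that a superbeam lacks, through the second line of (5).

### 2.3 The CP measurement

Let $\omega$ collect the parameters that enter $P$, including δ and the matter density. Let $Y_j$ be the far count in a golden class $j$, and put $\kappa=\mathcal F/\mathcal N$. Using the near events of the same class, taken with the opposite stored charge, form

$$D_j(\omega)=Y_j-b_j-\kappa\sum_{i\in j}w_\omega(r_i). \tag{12}$$

No model of the response enters (12). The $D_j$ are independent. If the true parameters are $\omega^*$, equation (7) gives exactly

$$\mathrm E\,D_j=m_j(\omega^*)-m_j(\omega),\qquad \mathrm{Var}\,D_j=m_j(\omega^*)+b_j+V_j, \tag{13}$$

where

$$V_j=\kappa^2\int w_\omega^2\,n_j\,d^2r .$$

The mean is the same as in an analysis with a perfectly known response. The only cost is the extra variance $V_j$, and we now show that this cost is unavoidable.

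**Result 2.** *Define, at $\omega^*$,*

$$I_{ab}=\sum_j\frac{\partial_am_j\,\partial_bm_j}{m_j+b_j+V_j}, \tag{14}$$

*and suppose this matrix is invertible. Let all exposures grow in proportion.*

*(i) A local least-squares fit of the $D_j$ has asymptotic covariance $I^{-1}$.*

*(ii) If each $R_j$ is positive almost everywhere on $[x_0,1]$, no regular estimator based on these near and far data does better when the responses are unknown.*

*(iii) Let $\langle P\rangle_j=\int Pf_eR_j\,dx\big/\int f_eR_j\,dx$, with $f_e$ on axis, be the mean oscillation probability in class $j$. Then*

$$\frac{V_j}{m_j}\le\frac{\kappa\,w_{\max}^2}{\langle P\rangle_j}\;\frac{5+5x_0-4x_0^2}{36x_0^2}. \tag{15}$$

*Proof of (i).* Minimize $\sum_jD_j^2/v_j$, where $v_j=Y_j+\kappa^2\sum_iw^2(r_i)$ is evaluated at a preliminary consistent estimate. The $D_j(\omega^*)$ are centred and asymptotically normal, because the weights are bounded. The weights are smooth in $\omega$, so (13) and the law of large numbers give $\partial_aD_j=-\partial_am_j$ to leading order. Linearizing the fit yields the covariance $I^{-1}$.

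*Proof of (ii).* By the convolution theorem [vanderVaart98], a regular estimator cannot beat the inverse Fisher information of any smooth parametric submodel. We exhibit submodels whose information approaches (14).

Consider the path $\omega^*+tv$, $R_j(1+t\xi_j)$, with bounded functions $\xi_j(x)$. Let $n_j^\xi$ be the density (3) generated by $R_j\xi_j$. By (7), the Fisher information in $t$ is

$$\sum_j\left[\frac{\left(v\cdot\partial m_j+\kappa\int w\,n_j^\xi\,d^2r\right)^2}{m_j+b_j}+\int\frac{(n_j^\xi)^2}{n_j}\,d^2r\right]. \tag{16}$$

We claim that the functions $n^\xi/n$ are dense among the radial functions in $L^2(n\,d^2r)$. Suppose $\phi$ is orthogonal to all of them.

Since $R>0$, equation (4) gives $\int_1^\tau\bar\phi f_\mu\,dy=0$ for almost every $\tau<\tau_0$. The solution of (8) is unique, so $\bar\phi=0$. This means that $\int_{\theta z_1}^{\theta z_2}\phi\,dr=0$ for all $\theta<r_0/z_2$.

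Differentiating in $\theta$ shows that $\psi(r)=r\phi(r)$ satisfies $\psi(qr)=\psi(r)$ almost everywhere. Each interval $[q^{k+1}r_0,q^kr_0]$ then contributes equally to $\int\psi^2\,dr/r$. This integral must converge at the origin, because $n$ is continuous, $n(0)>0$ and $\phi\in L^2(n\,d^2r)$. Hence $\psi=0$, which proves the claim.

We may therefore let $n_j^\xi/n_j$ tend to $-\lambda_j\kappa w$. The $j$th term of (16) tends to

$$\frac{(v\cdot\partial m_j-\lambda_jV_j)^2}{m_j+b_j}+\lambda_j^2V_j .$$

Its minimum over $\lambda_j$ is $(v\cdot\partial m_j)^2/(m_j+b_j+V_j)$. Summing over $j$ gives $v^TIv$ for every direction $v$.

*Proof of (iii).* We have $V_j\le\kappa^2w_{\max}^2\int n_j\,d^2r$, while $m_j=\kappa\mathcal N\langle P\rangle_j\int f_eR_j\,dx$. The total near count follows from (4) and

$$\int_1^\tau f_\mu\,dy=\tfrac13(1-x)(5+5x-4x^2).$$

The ratio of this expression to $f_e(x,1)$ is $(5+5x-4x^2)/(36x^2)$, which is largest at $x_0$. ∎

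Let $\Lambda$ bound the right side of (15) for all classes and all tested parameters. With a known response, the information is (14) without $V_j$. Complete ignorance of the response therefore multiplies the asymptotic error on δ by at most $\sqrt{1+\Lambda}$, correlations with the other parameters included.

By (13), the Gaussian sensitivity $\Delta\chi^2=\sum_j(\mathrm E D_j)^2/\mathrm{Var}\,D_j$ is divided by at most $1+\Lambda$. This applies to any false hypothesis, including $\delta=0$, $\delta=\pi$ and the wrong mass ordering.

### 2.4 Beams with divergence and energy spread

Let a muon have Lorentz factor $\gamma(1+\eta)$ and angle $\chi$ to the axis. Let $\mathbf c$ be the point where its line of flight meets the near plane. We take the beam to lie within the aperture $\gamma\chi\le1$, $\gamma|\mathbf c|/z\le1$, $|\eta|\le1/2$. For some $\varepsilon\le1/2$ we assume

$$\mathrm E(\gamma\chi)^4\le\varepsilon^4,\qquad \mathrm E(\gamma|\mathbf c|/z)^4\le\varepsilon^4,\qquad \mathrm E\,\eta^2\le\varepsilon^4,\qquad \mathrm E[\eta\,|\,z]=0 .$$

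The density of decays may differ from uniform by a known factor $1+\zeta(z)$, with $|\zeta|\le\varepsilon^2$. The near detector is widened to intercept all neutrinos above threshold.

**Result 3.** *In the golden channel there is a weight, bounded uniformly in $\varepsilon$, that predicts $m$ with a bias of at most $C\varepsilon^4\mathcal FR_{\max}$ for every response. It depends on the beam only through $\varepsilon$, $\zeta$, $s=\gamma^2\mathrm E\chi^2$ and $\mathrm E[\,|\mathbf c|^2\,|\,z]$. The constant $C$ depends only on $P$, $x_0$ and $q$.*

*Proof.* The flux depends on the muon only through its Doppler factor. Equation (1) thus remains valid with

$$y=(1+\eta)^{-1}+(1+\eta)\gamma^2\theta^2,$$

where $\theta$ is measured from the muon's own direction. Mixed moments below are bounded by the Cauchy–Schwarz inequality.

At the far detector $\theta=\chi$, so $\mathrm E(y-1)=s+O(\varepsilon^4)$ and $\mathrm E(y-1)^2=O(\varepsilon^4)$. The function $k(y)=\int Pf_e(x,y)R\,dx$ has a Lipschitz derivative. Hence

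$$m/\mathcal F=k(1)+s\,k'(1)+O(\varepsilon^4). \tag{17}$$

With $K$ as in (3) for $\beta=\mu$, we can write

$$k'(1)=\int_{x<1} T_1R\,dx-6P(1)K(1),\qquad T_1=12x^2(1-2x)P+6P(1)f_\mu(x,1).$$

The function $T_1$ vanishes at $x=1$, so Result 1 provides a weight $w_1$ for it. Both $w$ and $w_1$ are smooth functions of $r^2$.

At the near detector, neutrinos emitted at angle $\theta$ land on a circle of radius $\theta z$ about $\mathbf c$. The mean of the radial function $w$ over that circle equals its mean over a circle of radius $|\mathbf c|$ centred at distance $\theta z$ from the axis. By Taylor's theorem it is

$$w(\theta z)+\tfrac14|\mathbf c|^2\nabla^2w(\theta z)+O(|\mathbf c|^4).$$

This expression is to be integrated against $K(y)\,d(\gamma^2\theta^2)$.

In the first term, change the integration variable to $y$. Then $\eta$ appears only in smooth factors and in the lower limit $(1+\eta)^{-1}$. Since $K$ is Lipschitz, the integral has a Lipschitz derivative in $\eta$. Its linear term averages to zero, and the remainder is $O(\varepsilon^4)$.

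In the second term, setting $\eta=0$ costs $O(\varepsilon^4)$. Altogether,

$$\frac1{\mathcal N}\int w\,n\,d^2r=k(1)+\int_1^{\tau_0} ZK\,dy+O(\varepsilon^4), \tag{18}$$

$$Z(y)=\left\langle\zeta(z)\,w(\theta z)+\tfrac14\,\mathrm E[\,|\mathbf c|^2\,|\,z]\,\nabla^2w(\theta z)\right\rangle .$$

The function $Z$ is smooth and of order $\varepsilon^2$, as are its derivatives. Let $w_2$ be the weight (6) built from $W=Z$. The same expansion applied to $sw_1-w_2$ gives $s\int T_1R\,dx-\int ZK\,dy+O(\varepsilon^4)$.

Finally, let $B$ be the central disc of squared radius $\varepsilon^2z_1z_2/\gamma^2$. At each point of $B$ we have $\mathrm E|y-1|=O(\varepsilon^2)$. Since $\langle z^{-2}\rangle=1/(z_1z_2)$, the expected count in $B$ is $\mathcal N[\varepsilon^2K(1)+O(\varepsilon^4)]$. The weight

$$w+s\,w_1-w_2-6P(1)\,\frac{s}{\varepsilon^2}\,\mathbf 1_B$$

therefore reproduces (17) up to $O(\varepsilon^4)$. It is bounded because $s\le\varepsilon^2$. ∎

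## 3 Comparison of channels and open questions

### 3.1 The four channels

We return to the pencil beam and ask how well the near detector can predict each channel.

**Result 4.** *Let $P$ be given, with $P(1)>0$. Consider all estimators of $m/\mathcal F$ based on the near vertices. The smallest attainable worst-case r.m.s. error over $0\le R\le R_{\max}$ lies, for large $\mathcal N$, between two constant multiples of $\mathcal N^{-\rho}$, where*

$$\rho=\min\left\{\frac12,\ \frac{a_\alpha}{2a_\beta+1}\right\}. \tag{19}$$

*Table 1 Optimal convergence of the near-to-far prediction with an unknown response.*

| Channel | Needed besides a bounded weight | ρ |
|---|---|---|
| $\nu_e\to\nu_\mu$ (golden) | nothing | 1/2 |
| $\nu_e\to\nu_e$ | event density on axis | 2/5 |
| $\nu_\mu\to\nu_\mu$ | event density on axis | 1/3 |
| $\nu_\mu\to\nu_e$ (platinum) | density and its slope in $r^2$ on axis | 1/5 |

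*Proof of the upper bound.* The golden channel is covered by Result 1. In the other channels write

$$T=c_0f_\beta(x,1)+c_1\partial_yf_\beta(x,1)+T_{\rm reg},$$

with $c_0$ and $c_1$ chosen so that $T_{\rm reg}$ has a zero of order $a_\beta$ at $x=1$. In the disappearance channels, take $c_0=P(1)$ and $c_1=0$. In the platinum channel the choice is possible because, at $x=1$, $f_e$ has a simple zero and $\partial_yf_e$ does not vanish.

Result 1 estimates the contribution of $T_{\rm reg}$ at rate $\mathcal N^{-1/2}$. It remains to estimate $K(1)$ and, for the platinum channel, $K'(1)$.

Put $u=\gamma^2r^2/z_2^2$. By (3), $n/\mathcal N$ has the same regularity in $u$ as $K$ has in $y$. Its value and slope at $u=0$ are known non-zero multiples of $K(1)$ and $K'(1)$. Use only the events with $u<h$, with the following weights.

| Quantity | Weight | Bias | Standard deviation |
|---|---|---|---|
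| value, $\beta=\mu$ | $1/h$ | $O(h)$ | $O((\mathcal Nh)^{-1/2})$ |
| value, $\beta=e$ | $(4-6u/h)/h$ | $O(h^2)$ | $O((\mathcal Nh)^{-1/2})$ |
| slope, $\beta=e$ | $(12u/h-6)/h^2$ | $O(h)$ | $O((\mathcal Nh^3)^{-1/2})$ |

The last two weights are exact for linear functions of $u$, which gives the stated biases. Choosing $h\propto\mathcal N^{-1/(2a_\beta+1)}$ yields (19).

*Proof of the lower bound.* Let $R_0=R_{\max}/2$ on $[x_0,1]$. Let $R_1$ be equal to $R_0$, except that $R_1=R_{\max}$ for $x>1/(1+h)$. The two values of $m/\mathcal F$ differ by at least a constant times $h^{a_\alpha}$.

The two functions $K$ agree for $y>1+h$, and differ by $O(h^{a_\beta})$ elsewhere. The vertex densities therefore differ only for $u<h$, where $n_0/\mathcal N$ is bounded below. The Kullback–Leibler divergence of the two Poisson processes is at most

$$\int\frac{(n_1-n_0)^2}{n_0}\,d^2r=O\!\left(\mathcal Nh^{2a_\beta+1}\right).$$

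This stays bounded for $h\propto\mathcal N^{-1/(2a_\beta+1)}$. Le Cam's two-point bound [Tsybakov09] states that, when the divergence is bounded, every estimator has under one of the two hypotheses an r.m.s. error of at least a fixed fraction of their separation. This gives the exponent $a_\alpha/(2a_\beta+1)$. Comparing $R_0$ with $(1+\mathcal N^{-1/2})R_0$ gives the exponent 1/2. ∎

The ordering comes from the endpoints of the spectra. The sharp $\nu_\mu$ edge can resolve the softer $\nu_e$ edge, whereas the reverse requires differentiating the data. A test of T violation through the platinum channel is thus much harder to calibrate in this way than a test of CP violation through the golden one.

### 3.2 A straw-man near detector

For a near detector of mass $M_N$ exposed to $N_N$ decays,

$$\kappa=\frac{N_FM_F}{N_NM_N}\left(\frac{z_2}{L}\right)^2(\tau_0-1).$$

Take $E_\mu=10$ GeV, a threshold of 2.5 GeV, $L=2000$ km and $z_2=700$ m. Let $M_F=100$ kton, $M_N=1$ kton and $N_F=N_N$. Then $r_0=12.8$ m and $\kappa=3.7\times10^{-5}$. Only the exposure per annulus matters, so a movable detector of the same mass could replace the disc.

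If $p_0,p_1,p_2\le p$, equations (11) and (15) give

$$V_j/m_j\le0.072\,p^2/\langle P\rangle_j .$$

With the illustrative inputs $p=0.15$ and $\langle P\rangle_j\ge0.03$, we find $\Lambda\le0.054$. The error on δ then exceeds that for a perfectly known response by less than 3%, whatever the cross-sections and migration are.

### 3.3 Open issues

1. How closely can the two detectors be made to share one response? Differences in muon containment do not cancel in (12).
2. How should muons from tau decays be treated? The near beam contains no $\nu_\tau$, so they remain in $b_j$ and need external input.
3. What is the optimal precision for a real beam? Result 3 bounds the bias, but I have not evaluated $C$, and Results 2 and 4 are proved only for the pencil beam.
4. How are the weights modified by residual polarization, decays in the arcs and radiative corrections to the flux [Broncano02]? These effects are omitted here.

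The uncertainty on the matter density is not removed. It enters (14) as it would with a known response.

## 4 Conclusions

Under the stated assumptions, a Neutrino Factory can calibrate its own CP measurement. One muon energy and one near plane suffice to cancel the cross-section, efficiency and energy migration of the golden signal exactly, for a decay straight of any length. This supplies the demonstration requested in [Huber07] and gives a concrete answer to the near-detector questions of [Blondel06]. The remaining cost is the statistical term $V_j$ in (14), which no regular analysis of the same data can reduce and which falls in inverse proportion to the near exposure.

## 5 References

| | |
|---|---|
| [Blondel06] | A. Blondel, 'Future neutrino oscillation facilities: physics priorities and open issues', NUFACT05, arXiv (January 2006). |
| [Broncano02] | A. Broncano, O. Mena, 'Corrections to the fluxes of a Neutrino Factory', hep-ph/0203052. |
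| [Coloma12] | P. Coloma, P. Huber, J. Kopp, W. Winter, arXiv:1209.5973. |
| [Dolan26] | S. Dolan, L. Pickering, P. Stowell, C. Wilkinson, C. Wret, arXiv:2605.28671. |
| [Geer98] | S. Geer, Phys. Rev. D57 (1998) 6989. |
| [Hackett24] | D. C. Hackett et al., 'Machine Learning Neutrino-Nucleus Cross Sections', arXiv:2412.16303; part II, arXiv:2610.30338. |
| [Huber07] | P. Huber, M. Mezzetto, T. Schwetz, arXiv:0711.2950. |
| [Jachowicz06] | N. Jachowicz, G. C. McLaughlin, Phys. Rev. Lett. 96 (2006) 172301. |
| [LENS25] | 'A LENS on DUNE-PRISM: Characterizing a Neutrino Beam with Off-Axis Measurements', arXiv:2510.09546. |
| [nuPRISM14] | S. Bhadra et al., 'Letter of Intent to Construct a nuPRISM Detector in the J-PARC Neutrino Beamline', arXiv:1412.3086. |
| [NuSTEC26] | A. P. Furmanski et al., NuSTEC review, arXiv:2611.10465. |
| [Pinheiro26] | J. P. Pinheiro, S. Urrea, arXiv:2604.20956. |
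| [Tang09] | J. Tang, W. Winter, 'Physics with near detectors at a neutrino factory', arXiv:0903.3039. |
| [Tsybakov09] | A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer (2009), Chapter 2. |
| [vanderVaart98] | A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press (1998), Chapters 8 and 25. |
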